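\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black!75!red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\cA{{\mathcal A}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\bR{{\mathbb R}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}

\title{Quantum rigidity of geodesic metrics via a commutator estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Chirvasitu and Goswami that the quantum isometry group of the geodesic metric on a compact connected Riemannian manifold, with or without boundary, exists and is classical. It rests on a commutator estimate valid for all compact metric spaces, the Gauss lemma and the Stone--Weierstrass theorem. The theory of smooth quantum actions is not used, and the boundary needs no separate treatment.
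\end{abstract}

\section*{Introduction}

Compact quantum groups in the sense of Woronowicz \cite{wor} can act on ordinary spaces in ways that ordinary groups cannot. The basic instance is Wang's quantum permutation group $S_n^+$ \cite{wang}, which acts faithfully on $n$ points and is not classical for $n\ge 4$. Banica \cite{ban} attached quantum isometry groups to finite metric spaces, and Goswami \cite{metric} defined isometric quantum actions on arbitrary compact ones.

Some connected spaces have genuinely quantum symmetries \cite{huang}, but connected manifolds have turned out to be rigid. A compact quantum group acting faithfully on a closed connected manifold is known to be classical in each of the following situations:
\begin{enumerate}[(1)]
\item the action is smooth and commutes with a Riemannian Laplacian (Goswami and Joardar \cite{gafa});
\item the action is isometric for the geodesic distance of a negatively curved metric (Chirvasitu \cite{neg});
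\item the action is smooth (Goswami \cite{final}).
\end{enumerate}
Chirvasitu and Goswami \cite[\S\S 3--4]{cg} removed the curvature hypothesis from (2) and allowed a boundary. We reprove their result here (see Theorem \ref{th.main} and Corollary \ref{cor.qiso}):

\begin{theorem}
  Let $M$ be a compact connected Riemannian manifold, possibly with boundary, and $d$ its geodesic distance. Every compact quantum group acting faithfully and isometrically on $(M,d)$ is classical. The quantum isometry group $QISO(M,d)$ exists and equals $C(ISO(M))$, where $ISO(M)$ is the group of Riemannian isometries.
\end{theorem}

The proof in \cite{cg} shows that isometric actions preserve smooth functions, and then adapts the proofs of (1) and (3). This involves constructing an invariant Riemannian metric by an argument based on Brownian motion, lifting the action to sphere bundles to control derivatives of all orders, and lifting it again to the frame bundle. When there is a boundary, it is shown to be invariant and the action is extended to the double of $M$.

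We work instead with the elements $a(x,y)$ that quantize the functions $g\mapsto d(xg,y)$. They generate the quantum group, and two steps show that they commute.
\begin{itemize}
\item On any compact metric space, $\|[a(x,z),a(x',y)]\|=O(d(x,x')^{3/2})$.
\item On a manifold, if the commutators $[T,a(q,y)]$, $y\in M$ vanish to first order in $q$ at an interior point, then they vanish on a ball of locally uniform radius around that point.
\end{itemize}
Connectedness then finishes the proof.

Several ingredients have precedents. The commutation of an action with its own first derivatives is central to \cite{gafa,final}, and our first step is a metric substitute for it. That step uses the classical Landau--Hadamard argument bounding a derivative in terms of the function and its second derivative, whose operator form is due to Kallman and Rota \cite{kr} (see also \cite{ck}). The idea of differentiating a truncated squared distance after exchanging its variables through the antipode is from \cite[\S 3]{cg}. Arguments in which the action at some points determines it at others appear in \cite{neg} and \cite[\S 4]{cg}. No theorem of these papers enters the proof. The separate results of \cite{cg} on weakly smooth actions and on uniformly distributed measures are not treated here.

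Section \ref{se.prel} collects the definitions and the little Riemannian geometry we need. Section \ref{se.comm} proves the commutator estimate, and Section \ref{se.main} carries out the second step and deduces the theorem.

\section{Preliminaries}\label{se.prel}

\subsection{Notational conventions}

For a compact metric space $(X,d)$ we write $R$ for the diameter, $d_x$ for the function $d(x,-)$ and $B(x,r)$ for the open ball. We set $t_+=\max(t,0)$ and $\ad_T(S)=[T,S]=TS-ST$. Tensor products of $C^*$-algebras are minimal, so that $C(X)\otimes\cQ=C(X,\cQ)$.

\subsection{Compact quantum groups and isometric actions}

A {\it compact quantum group} is a unital $C^*$-algebra $\cQ$ with a coassociative unital $*$-homomorphism $\Delta:\cQ\to\cQ\otimes\cQ$ such that $\Delta(\cQ)(\cQ\otimes 1)$ and $\Delta(\cQ)(1\otimes \cQ)$ have dense spans. It is {\it classical} if $\cQ$ is commutative. In that case $\cQ=C(H)$ for a compact group $H$, with $\Delta$ dual to multiplication and the antipode dual to inversion \cite{wor}.

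An {\it action} on $X$ is a unital $*$-homomorphism $\alpha:C(X)\to C(X,\cQ)$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and $\alpha(C(X))(1\otimes\cQ)$ has dense span. Evaluation at $x\in X$ gives unital $*$-homomorphisms
\begin{equation*}
  \alpha_x:C(X)\to\cQ,\quad \alpha_x(f)=\alpha(f)(x).
\end{equation*}
The action is {\it faithful} if their images generate $\cQ$. Using all states of $C(X)$ in place of point evaluations gives the same notion, since states are integrals of point evaluations.

As in \cite[\S 1.3]{cg}, when speaking of isometric actions we assume that the antipode extends to a bounded map $\kappa:\cQ\to\cQ$, necessarily unital and anti-multiplicative.

\begin{definition}\label{def.iso}
  The action $\alpha$ is {\it isometric} if $\alpha_x(d_y)=\kappa(\alpha_y(d_x))$ for all $x,y\in X$.
\end{definition}

In \cite{metric} this condition is imposed on the reduced version of $\cQ$. The distinction does not affect classicality, because $\cQ$ and its reduced version share a dense Hopf $*$-subalgebra.

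Given an isometric action, set $\beta_y=\kappa\circ\alpha_y$. The definition then reads
\begin{equation}\label{eq.a}
  a(x,y):=\alpha_x(d_y)=\beta_y(d_x).
\end{equation}
Each $\beta_y:C(X)\to \cQ$ is bounded and unital, and it is multiplicative because $C(X)$ is commutative. It sends the real functions $d_x$, which together with $1$ generate a dense subalgebra, to self-adjoint elements. Hence it is a $*$-homomorphism.

\begin{lemma}\label{le.a}
  The elements $a(x,y)$ are self-adjoint, of norm at most $R$, and have the following properties.
  \begin{enumerate}[(a)]
  \item $a(x,y)$ commutes with $a(x,y')$ and with $a(x',y)$ for all $x',y'\in X$.
  \item $\|a(x,y)-a(x',y)\|\le d(x,x')$.
  \item For every $x\in X$ and $r>0$, the unital $C^*$-algebra $\alpha_x(C(X))$ is generated by the elements
    \begin{equation*}
      (r-a(x,y))_+=\beta_y\big((r-d_x)_+\big),\quad y\in X.
    \end{equation*}
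    In particular, it is generated by the $a(x,y)$, $y\in X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first assertions and (a) are immediate from \eqref{eq.a}, and (b) follows from $\|d_x-d_{x'}\|\le d(x,x')$. By functional calculus, both sides of the identity in (c) equal $\alpha_x((r-d_y)_+)$. The function $(r-d_y)_+$ takes the value $r$ only at $y$, so these functions separate points. By Stone--Weierstrass they generate $C(X)$ as a unital $C^*$-algebra.
\end{proof}

\subsection{Riemannian geometry}

Throughout, $M$ is a compact connected smooth Riemannian manifold, possibly with boundary, and $d$ is its geodesic distance. The interior $M^\circ=M\setminus\partial M$ is connected and dense.

\begin{definition}\label{def.small}
  A ball $B(p,\delta)$ with $p\in M^\circ$ is {\it small} if
  \begin{enumerate}[(i)]
  \item $\exp_p$ maps $\{u\in T_pM\ |\ |u|<\delta\}$ bijectively onto $B(p,\delta)$, with $d(p,\exp_pu)=|u|$;
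  \item for each unit vector $v\in T_pM$ we have, uniformly in $|u|<\delta$,
    \begin{equation}\label{eq.var}
      d(\exp_p tv,\exp_p u)^2=|u|^2-2t\langle u,v\rangle+O(t^2)\quad\text{as }t\to 0.
    \end{equation}
  \end{enumerate}
\end{definition}

The next lemma is standard.

\begin{lemma}\label{le.small}
  For every $o\in M^\circ$ there is a $\delta>0$ such that $B(p,\delta)$ is small for all $p\in B(o,\delta)$.
\end{lemma}
\begin{proof}
  Choose $\rho>0$ with $B(o,3\rho)\subseteq M^\circ$. Curves of length $<2\rho$ starting in $B(o,\rho)$ miss the boundary, so on $B(o,\rho)$ the metric $d$ agrees with the geodesic distance of $M^\circ$. We can therefore use the local theory of manifolds without boundary \cite[Chapter 3, \S 3]{doc}.

  Let $W\subseteq B(o,\rho)$ be an open totally normal neighborhood of $o$. Thus, for some $\eta>0$ and all $q\in W$, the map $\exp_q$ is a diffeomorphism from the $\eta$-ball of $T_qM$ onto a set containing $W$. Moreover, $\exp_q^{-1}w$ is smooth in $(q,w)\in W\times W$ and has length $d(q,w)$. It follows that $d^2$ is smooth on $W\times W$, and by the Gauss lemma the gradient of $d_w^2$ at $q$ is $-2\exp_q^{-1}w$.

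  Take $\delta<\eta$ with $B(o,2\delta)\subseteq W$, and let $p\in B(o,\delta)$. Then $B(p,\delta)$ and the points $\exp_pu$, $|u|\le\delta$ lie in $W$. This gives (i), and (ii) is Taylor's formula in $t$ for a function that is smooth on the compact set $|t|,|u|\le\delta$.
\end{proof}

\section{A commutator estimate}\label{se.comm}

In this section $\alpha$ is an isometric action on an arbitrary compact metric space $(X,d)$. Parts (a) and (b) of Lemma \ref{le.a} bound $[a(x,z),a(x',y)]$ by a multiple of $d(x,x')$. We need an exponent larger than $1$.

\begin{proposition}\label{pr.comm}
  For all $x,x',y,z\in X$ we have
  \begin{equation*}
    \|[a(x,z),a(x',y)]\|\le (2+2R)\,d(x,x')^{3/2}.
  \end{equation*}
\end{proposition}
\begin{proof}
  By Lemma \ref{le.a}(a) we may assume $\varepsilon:=d(x,x')>0$. Set
  \begin{equation*}
    T=a(x,z),\quad T'=a(x',z),\quad S=a(x,y),\quad S'=a(x',y).
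  \end{equation*}
  According to Lemma \ref{le.a},
  \begin{equation*}
    [T,S]=[T,T']=[T',S']=0,\qquad \|T-T'\|\le\varepsilon,\qquad \|S-S'\|\le\varepsilon.
  \end{equation*}
  The operators $\ad_T$ and $\ad_{T'}$ commute, and the latter annihilates $S'$. Hence
  \begin{equation}\label{eq.double}
    \|\ad_T^2(S')\|=\|\ad_{T-T'}^2(S')\|\le 4R\varepsilon^2.
  \end{equation}
  Now consider
  \begin{equation*}
    F(s)=e^{isT}(S'-S)e^{-isT},\quad s\in\bR.
  \end{equation*}
  We have $\|F(s)\|\le\varepsilon$. Since $[T,S]=0$, we also have $F'(0)=i[T,S']$ and $\|F''(s)\|=\|\ad_T^2(S')\|$. Taylor's formula and \eqref{eq.double} give, for $s>0$,
  \begin{equation*}
    s\,\|[T,S']\|\le\|F(s)-F(0)\|+\frac{s^2}{2}\sup\|F''\|\le 2\varepsilon+2R\varepsilon^2s^2.
  \end{equation*}
  Take $s=\varepsilon^{-1/2}$.
\end{proof}

\section{Quantum isometry groups of Riemannian manifolds}\label{se.main}

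\subsection{From a point to a ball}

Fix an isometric action $\alpha$ of $\cQ$ on $(M,d)$. For a self-adjoint $T\in\cQ$ put
\begin{equation*}
  Z_T=\{q\in M\ |\ [T,a(q,y)]=0\text{ for all }y\in M\}.
\end{equation*}
This set is closed, by Lemma \ref{le.a}(b). The following result is an analogue of the fact that a Riemannian isometry is determined by its value and differential at one point.

\begin{proposition}\label{pr.ball}
  Let $B=B(p,\delta)$ be a small ball with $p\in Z_T$. If for every $y\in M$
  \begin{equation}\label{eq.flat}
    \|[T,a(q,y)]\|=o(d(p,q))\quad\text{as }q\to p,
  \end{equation}
  then $B\subseteq Z_T$.
\end{proposition}
\begin{proof}
  Consider the unital $C^*$-subalgebra
  \begin{equation*}
    \cA=\{f\in C(M)\ |\ [T,\beta_y(f)]=0\text{ for all }y\in M\}.
  \end{equation*}
  It contains $d_p$ because $p\in Z_T$, and hence also $\chi:=(\delta-d_p)_+$.

  Given a unit vector $v\in T_pM$ and $0<t<\delta$, set $q_t=\exp_ptv$ and
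  \begin{equation*}
    f_t=\chi\cdot\frac{d_p^2-d_{q_t}^2}{2t}\in C(M).
  \end{equation*}
  By \eqref{eq.var}, as $t\to 0$ these functions converge uniformly to the function $g_v$ that vanishes off $B$ and is given on $B$ by
  \begin{equation*}
    g_v(\exp_pu)=(\delta-|u|)\langle u,v\rangle.
  \end{equation*}
  Since $\chi$ and $d_p$ belong to $\cA$ and $d(p,q_t)=t$, the hypothesis \eqref{eq.flat} yields
  \begin{equation*}
    \|[T,\beta_y(f_t)]\|=\frac1{2t}\big\|\beta_y(\chi)\,[T,a(q_t,y)^2]\big\|
    \le\frac{\delta R}{t}\,\|[T,a(q_t,y)]\|\longrightarrow 0
  \end{equation*}
  for every $y$. Thus $g_v\in\cA$.

  The functions $\chi$ and $g_v$ vanish off $B$, and $\chi$ vanishes nowhere on $B$. Together they separate the points of $B$, since the quotients $g_v/\chi$ are the normal coordinates $\langle u,v\rangle$. By Stone--Weierstrass, $\cA$ contains every continuous function vanishing off $B$.

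  Finally, let $q\in B$ and $r=\delta-d(p,q)>0$. The function $(r-d_q)_+$ vanishes off $B$, so $T$ commutes with $\beta_y((r-d_q)_+)$ for all $y$. By Lemma \ref{le.a}(c) it commutes with $\alpha_q(C(M))$, and hence $q\in Z_T$.
\end{proof}

\subsection{Rigidity and existence}

\begin{theorem}\label{th.main}
  Let $M$ be a compact connected Riemannian manifold, possibly with boundary. If a compact quantum group $\cQ$ acts faithfully and isometrically on $(M,d)$, then $\cQ$ is commutative.
\end{theorem}
\begin{proof}
  Fix $x\in M^\circ$ and $z\in M$, and set $T=a(x,z)$. Let $U$ be the open set of those points of $M^\circ$ that have a neighborhood contained in $Z_T$.

  {\bf $U$ is non-empty.} By Proposition \ref{pr.comm}, the point $p=x$ belongs to $Z_T$ and satisfies \eqref{eq.flat}. It is the center of a small ball by Lemma \ref{le.small}, so Proposition \ref{pr.ball} shows that $x\in U$.

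  {\bf $U$ is closed in $M^\circ$.} Let $o\in M^\circ$ be in the closure of $U$. Choose $\delta$ as in Lemma \ref{le.small}, and pick $p\in U\cap B(o,\delta)$. The commutators in \eqref{eq.flat} vanish identically for $q$ near $p$, so Proposition \ref{pr.ball} gives $B(p,\delta)\subseteq Z_T$. This ball contains $o$, whence $o\in U$.

  As $M^\circ$ is connected, $U=M^\circ$. As $M^\circ$ is dense and $Z_T$ is closed, $Z_T=M$. In other words,
  \begin{equation*}
    [a(x,z),a(q,y)]=0\quad\text{for all }x\in M^\circ\text{ and }z,q,y\in M.
  \end{equation*}
  By Lemma \ref{le.a}(b) this persists for $x\in\partial M$. The self-adjoint elements $a(x,y)$ therefore commute, and by Lemma \ref{le.a}(c) and faithfulness they generate $\cQ$.
\end{proof}

The existence statement now reduces to facts about ordinary groups. Recall that $QISO(M,d)$, if it exists, is a compact quantum group acting faithfully and isometrically on $(M,d)$ that maps to any other such by a unique morphism intertwining the actions.

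\begin{corollary}\label{cor.qiso}
  $QISO(M,d)$ exists and equals $C(ISO(M))$.
\end{corollary}
\begin{proof}
  Let $G$ be the group of distance-preserving bijections of $M$, acting on the right. It is compact by Arzel\`a--Ascoli, and the resulting action of $C(G)$ is faithful and isometric.

  Let $\cQ$ be any compact quantum group acting faithfully and isometrically. By Theorem \ref{th.main} we have $\cQ=C(H)$ for a compact group $H$. The action is dual to a continuous map $(x,h)\mapsto xh$ with
  \begin{equation*}
    (xh)h'=x(hh'),\qquad d(xh,y)=d(x,yh^{-1}).
  \end{equation*}
  Taking $h=e$ and $y=xe$ gives $xe=x$, so this is a group action by isometries. It comes from a unique continuous homomorphism $H\to G$, whose dual is the required morphism $C(G)\to\cQ$. Thus $QISO(M,d)=C(G)$.

  It remains to recall why $G=ISO(M)$. Riemannian isometries clearly preserve $d$. Conversely, $g\in G$ preserves $\partial M$, being a homeomorphism, and it preserves lengths of curves. The Myers--Steenrod theorem \cite{ms} says that a distance-preserving bijection of a connected Riemannian manifold without boundary is a smooth Riemannian isometry, and it applies to $g|_{M^\circ}$. Near the boundary use the normal collar coordinates $(b,t)$, where $b$ is the nearest point of $\partial M$ and $t$ the distance to it. In these coordinates $g$ is $(b,t)\mapsto(bg,t)$, so its smoothness for $t>0$ implies its smoothness up to $t=0$.
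\end{proof}

\begin{remark}
  The proof that the $a(x,y)$ commute uses only two families of unital $*$-homomorphisms satisfying \eqref{eq.a}, and no comultiplication, Haar state or invariant measure. On the geometric side it uses only that $M^\circ$ is open, dense and connected and satisfies Lemma \ref{le.small}. Theorem \ref{th.main} therefore holds, with the same proof, for every compact metric space having a dense connected open subset that is locally isometric to a Riemannian manifold without boundary. Examples are the closures of bounded connected open subsets of $\bR^n$ with the Euclidean distance, and the surfaces of convex polyhedra with the intrinsic distance.
\end{remark}

\begin{remark}
  The dense open subset in the preceding remark must be connected, even if the whole space is. Glue $n\ge4$ unit intervals at $0$, give the result its path metric, and write $(i,s)$ for the point $s$ of the $i$-th interval. As in \cite{huang,metric}, the group $S_n^+$ with its standard generators $u_{ij}$ acts faithfully by $\alpha_{(i,s)}(f)=\sum_jf(j,s)u_{ij}$. This action is isometric, since
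  \begin{equation*}
    \alpha_{(i,s)}(d_{(j,t)})=s+t-2\min(s,t)\,u_{ij}\quad\text{and}\quad\kappa(u_{ji})=u_{ij}.
  \end{equation*}
\end{remark}

\begin{thebibliography}{10}

\bibitem{ban}
Teodor Banica.
\newblock Quantum automorphism groups of small metric spaces.
\newblock {\em Pacific J. Math.}, 219(1):27--51, 2005.

\bibitem{ck}
Melinda W. Certain and Thomas G. Kurtz.
\newblock Landau--Kolmogorov inequalities for semigroups and groups.
\newblock {\em Proc. Amer. Math. Soc.}, 63(2):226--230, 1977.

\bibitem{neg}
Alexandru Chirvasitu.
\newblock Quantum rigidity of negatively curved manifolds.
\newblock {\em Comm. Math. Phys.}, 344(1):193--221, 2016.

\bibitem{cg}
Alexandru Chirvasitu and Debashish Goswami.
\newblock Existence and rigidity of quantum isometry groups for compact metric spaces.
\newblock {\em Comm. Math. Phys.}, 380(2):723--754, 2020. arXiv:1902.09732.

\bibitem{doc}
Manfredo P. do Carmo.
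\newblock {\em Riemannian geometry}.
\newblock Birkh\"auser, Boston, 1992.

\bibitem{metric}
Debashish Goswami.
\newblock Existence and examples of quantum isometry groups for a class of compact metric spaces.
\newblock {\em Adv. Math.}, 280:340--359, 2015.

\bibitem{final}
Debashish Goswami.
\newblock Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds.
\newblock {\em Adv. Math.}, 369:107181, 2020.

\bibitem{gafa}
Debashish Goswami and Soumalya Joardar.
\newblock Non-existence of faithful isometric action of compact quantum groups on compact, connected Riemannian manifolds.
\newblock {\em Geom. Funct. Anal.}, 28(1):146--178, 2018.

\bibitem{huang}
Huichi Huang.
\newblock Faithful compact quantum group actions on connected compact metrizable spaces.
\newblock {\em J. Geom. Phys.}, 70:232--236, 2013.

\bibitem{kr}
Robert R. Kallman and Gian-Carlo Rota.
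\newblock On the inequality $\|f'\|^2\le 4\|f\|\,\|f''\|$.
\newblock In {\em Inequalities, II}, pages 187--192. Academic Press, New York, 1970.

\bibitem{ms}
S.~B. Myers and N.~E. Steenrod.
\newblock The group of isometries of a Riemannian manifold.
\newblock {\em Ann. of Math. (2)}, 40(2):400--416, 1939.

\bibitem{wang}
Shuzhou Wang.
\newblock Quantum symmetry groups of finite spaces.
\newblock {\em Comm. Math. Phys.}, 195(1):195--211, 1998.

\bibitem{wor}
S.~L. Woronowicz.
\newblock Compact quantum groups.
\newblock In {\em Sym\'etries quantiques (Les Houches, 1995)}, pages 845--884. North-Holland, Amsterdam, 1998.

\end{thebibliography}

\end{document}
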